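\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\vol}{{\rm Vol}\,}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Small scalar curvature and a sharp gap theorem for shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every dimension $n\ge5$ there are non-flat complete gradient shrinking Ricci solitons whose scalar curvature tends to zero uniformly while their Ricci curvature and entropy stay bounded. Thus a conjecture of Li and Wang fails in these dimensions, even for non-collapsed solitons. We also prove the gap theorem that takes its place: an upper bound $A\ge1$ for the sectional curvature near a minimum point of the potential gives a scalar curvature gap of size $c(n)/A$, with no assumption on the entropy. The order $1/A$ is optimal for $n\ge5$.
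\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold with scalar curvature $R$, and let $f\in C^\infty(M)$. The triple $(M,g,f)$ is a gradient shrinking Ricci soliton, or a {\it shrinker}, if
\begin{equation}\label{sol}
\Ric+\Hess f=\tfrac12 g,\qquad R+|\nabla f|^2=f .
\end{equation}
The second equation only fixes the additive constant in $f$. The one flat shrinker is the {\it Gaussian soliton} $(\R^n,g_{\rm E},|x|^2/4)$. The {\it Gaussian density} of a shrinker is
\[
\Theta:=(4\pi)^{-n/2}\int_M e^{-f}\,d\mu_g ,
\]
and $\log\Theta$ is its entropy.

Several invariants separate the Gaussian soliton from all other shrinkers by a definite gap. Yokota \cite{Y1,Y2} proved that a shrinker with $\Theta>1-\varepsilon_n$ is Gaussian. Munteanu and M.-T.~Wang \cite{MW} reached the same conclusion from $|\Ric|\le 1/(100n)$, and Chan and Zhang \cite{ChZ} recently showed that a small Ricci bound on the unit ball around a minimum point of $f$ is enough. This paper is about the corresponding problem for the scalar curvature.

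Every shrinker has $R\ge0$ \cite{Chen}, and $R>0$ unless it is Gaussian \cite{PRS}. Y.~Li and B.~Wang conjectured that, for each $n\ge4$, the scalar curvature of non-flat shrinkers has a gap depending on $n$ alone \cite[Conjecture~6.3]{LW}. They asked the same about $f$ and $Rf$, and they obtained such bounds in dimension four under further hypotheses. A local gap depending on the entropy is known for closed shrinkers \cite[Theorem~1.3]{LLW}. J.~Zhang \cite{JZ} has recently proved a purely dimensional gap for all K\"ahler shrinkers. In the general case there is the following result of S.~Zhang.

\begin{thm}[{\rm\cite{SZ}}]\label{zhang}
For $A,v>0$ there is $\varepsilon(n,A,v)>0$ such that an $n$-dimensional shrinker with sectional curvature less than $A$, with $\Theta\ge v$ and with $R\le\varepsilon(n,A,v)$ on $M$ is Gaussian.
\end{thm}

A rough computation suggests which of the constants $A$ and $v$ matters. A Ricci-flat cone, with $f$ a quarter of the squared distance to the vertex, is a singular solution of (\ref{sol}). Imagine a smooth shrinker that rounds off the vertex at a small scale $\rho$. In the rounded region $\Rm$ has size $\rho^{-2}$, but $\Ric=\frac12g-\Hess f$ should have size $1$. Since $R$ solves an elliptic equation with source $2|\Ric|^2$, it should have size $\rho^2$. Our main theorem says that this does happen.

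\begin{thm}\label{main}
For each $n\ge5$ there are non-flat shrinkers $(S^2\times\R^{n-2},g_j,f_j)$, positive numbers $\rho_j\to0$ and a constant $C$ such that
\[
R_{g_j}\le C\rho_j^{2},\qquad |\Ric_{g_j}|\le C,\qquad |\Rm_{g_j}|\le C\rho_j^{-2}
\]
on the whole manifold, and whose Gaussian densities converge to $2/3$. If $n=5$, then moreover $(1+f_j)R_{g_j}\le C\rho_j^2$ everywhere.
\end{thm}

Hence the conjecture of Li and Wang is false for $n\ge5$, and it stays false if the constant is allowed to depend on bounds for the entropy and the Ricci curvature. As $f=R$ at a minimum point of $f$, there is no uniform lower bound for $f$ or $Rf$ either.

The solitons themselves are not new. For $n=5$ they were constructed by Angenent and Knopf \cite{AK} in their work on non-uniqueness of the Ricci flow through singularities. What we prove is the set of uniform global estimates above.

Our second theorem shows that concentration of curvature at the minimum of $f$ is the only way in which the gap can close.

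\begin{thm}\label{gap}
For each $n\ge3$ there is $c_n>0$ with the following property. Let $(M^n,g,f)$ be a non-Gaussian shrinker and let $p$ be a minimum point of $f$. If the sectional curvature is at most $r^{-2}$ on $B(p,r)$ for some $r\in(0,1]$, then
\begin{enumerate}
\item[$(1)$] $R(p)=\min f\ge c_nr^2$;
\item[$(2)$] $(1+f)R\ge c_nr^n$ on $M$.
\end{enumerate}
\end{thm}

Part (1) removes the density bound from Theorem~\ref{zhang}. It uses the curvature bound on one ball only, and the scalar curvature at one point only. It also contains the theorem of Chan, Ma and Zhang \cite{CMZ} that a shrinker with large curvature radius at $p$ is flat. Together, the two theorems give the order of the gap.

\begin{cor}\label{order}
Let $\varepsilon_n(A)$ be the infimum of $\sup_MR$ over all non-Gaussian $n$-dimensional shrinkers with sectional curvature at most $A$. Then $\varepsilon_n(A)\ge c_n/A$ for $n\ge3$ and $A\ge1$, and
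\[
0<\liminf_{A\to\infty}A\,\varepsilon_n(A)<\infty\qquad\hbox{for every } n\ge5 .
\]
\end{cor}

Section~2 recalls the facts we use and writes down the equations of a doubly warped shrinker. Section~3 contains the first uniform estimates for the Angenent--Knopf solitons. Theorem~\ref{main} is proved in Section~4, and Theorem~\ref{gap} and Corollary~\ref{order} in Section~5. We end with a few remarks.

\section{Geometry of shrinkers}

\subsection{Basic facts}

Write $\Delta_f:=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. The standard consequences of (\ref{sol}) are
\begin{gather}
\Delta f=\tfrac n2-R,\qquad \Delta_ff=\tfrac n2-f,\qquad {\rm div}\,\Ric=\tfrac12dR=\Ric(\nabla f,\cdot),\label{id1}\\
\Delta_fR=R-2|\Ric|^2,\qquad \Delta_fR_{ik}=R_{ik}-2R_{ijkl}R_{jl}.\label{id2}
\end{gather}
Since $R\ge0$, we have $0\le R\le f$ and $|\nabla f|^2\le f$. In particular $\sqrt f$ is $\frac12$-Lipschitz. By Cao--Zhou \cite{CZ} and Haslhofer--M\"uller \cite[Lemmas~2.1 and~2.2]{HM}, $M$ has at most Euclidean volume growth, $f$ attains its minimum, and
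\begin{equation}\label{growth}
\tfrac12\bigl(d(p,\cdot)-5n\bigr)\le\sqrt f\le\sqrt{R(p)}+\tfrac12d(p,\cdot)
\end{equation}
for any minimum point $p$. Note that $f(p)=R(p)\le n/2$.

We need the gap theorem for the density. It was proved in \cite{Y1} under a lower Ricci bound and in \cite{Y2} in general.

\begin{thm}[{\rm\cite{Y1,Y2}}]\label{yokota}
There is $\varepsilon_n>0$ such that every $n$-dimensional shrinker with $\Theta>1-\varepsilon_n$ is Gaussian.
\end{thm}

\subsection{Doubly warped products}

Consider a shrinker on $\R^3\times S^2$ of the form
\begin{equation}\label{ansatz}
g=dt^2+a(t)^2g_{S^2}+b(t)^2g_{S^2},\qquad f=f(t).
\end{equation}
Here $t\ge0$ is the distance from the {\it core} $\{0\}\times S^2$. Smoothness gives $a(0)=0$, $a'(0)=1$ and $b'(0)=f'(0)=0$. The radius of the core is $\rho:=b(0)>0$. Put
\begin{gather*}
w:=\sqrt{ab},\qquad u:=\tfrac12\log\frac ab,\qquad m:=w^4e^{-f},\\
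L:=\frac{w'}w,\qquad L_1:=\frac{a'}a=L+u',\qquad L_2:=\frac{b'}b=L-u',\qquad \xi:=\frac{m'}m=4L-f' .
\end{gather*}
Then $\Delta_fv=(mv')'/m$ for functions $v$ of $t$. The eigenvalues of the curvature operator are the sectional curvatures
\[
K_{01}=-\frac{a''}a,\quad K_{02}=-\frac{b''}b,\quad K_{11}=\frac1{a^2}-L_1^2,\quad K_{22}=\frac1{b^2}-L_2^2,\quad K_{12}=-L_1L_2 .
\]
The Ricci eigenvalues are $\lambda_0=2K_{01}+2K_{02}$ in the direction $\partial_t$ and $\lambda_i=K_{0i}+K_{ii}+2K_{12}$ along the $i$-th sphere, $i=1,2$. Solving in turn for $K_{02}$, $K_{01}$ and $K_{11}$, we get
\begin{equation}\label{Rm}
|\Rm|\le C\bigl(|\Ric|+b^{-2}+L_2^2+|L_1L_2|\bigr).
\end{equation}
The soliton equation, (\ref{id1}) and $R=\lambda_0+2\lambda_1+2\lambda_2$ give
\begin{equation}\label{lam}
\lambda_i=\tfrac12-f'L_i,\qquad \lambda_0=\tfrac12-f''=R-2+4f'L,\qquad R'=2f'\lambda_0 .
\end{equation}

\begin{lem}
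For $t>0$ we have
\begin{gather}
(mL_1)'=(a^{-2}-\tfrac12)m,\quad (mL_2)'=(b^{-2}-\tfrac12)m,\quad (mf')'=(\tfrac52-f)m,\label{sys}\\
(mL)'=(w^{-2}\cosh2u-\tfrac12)m,\qquad (mu')'=-m\,w^{-2}\sinh2u,\label{Lu}\\
\xi'=-4L^2-4u'^2-\tfrac12,\label{ricc}\\
R-2\lambda_0=4w^{-2}\cosh2u-12L^2+4u'^2,\label{gauss}\\
(wm\lambda_0)'=wm\,(LR-4f'u'^2).\label{bianchi}
\end{gather}
\end{lem}

\begin{proof}
We have $\lambda_1=a^{-2}-\Delta\log a$ and $\lambda_2=b^{-2}-\Delta\log b$. With (\ref{lam}) and (\ref{id1}) this gives (\ref{sys}). Half the sum and half the difference of its first two equations give (\ref{Lu}). Equation (\ref{ricc}) is $\lambda_0+f''=\frac12$. Equation (\ref{gauss}) is the Gauss equation of a level set of $t$. Finally, ${\rm div}\,\Ric=\Ric(\nabla f,\cdot)$ reads
\[
\lambda_0'+4L\lambda_0-2L_1\lambda_1-2L_2\lambda_2=f'\lambda_0 .
\]
Since $\lambda_1-\lambda_2=-2f'u'$, we have $2L_1\lambda_1+2L_2\lambda_2=L(R-\lambda_0)-4f'u'^2$. Hence $\lambda_0'+(5L-f')\lambda_0=LR-4f'u'^2$, which is (\ref{bianchi}).
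\end{proof}

\subsection{Examples}

Equations (\ref{sys}) form an autonomous second order system for $(a,b,f)$, regular where $a,b>0$. One solution on $(0,\infty)$ is the Ricci-flat cone
\begin{equation}\label{cone}
a=b=t/\sqrt3,\qquad f=t^2/4 .
\end{equation}
The next statement is the case $p_1=p_2=2$ of the existence theorem of Angenent and Knopf, rescaled to the normalization (\ref{sol}). It is all that we use from their paper.

\begin{thm}[{\rm\cite[Theorem~B]{AK}}]\label{AK}
There is a sequence of smooth shrinkers $(\R^3\times S^2,g_j,f_j)$ of the form $(\ref{ansatz})$ for which the limits
\[
\alpha_j:=\lim_{t\to\infty}a_j(t)/t,\qquad \beta_j:=\lim_{t\to\infty}b_j(t)/t
\]
exist, and $\alpha_j,\beta_j\to1/\sqrt3$ as $j\to\infty$.
\end{thm}

\section{Preliminary results}

In this section and the next we work with the solitons of Theorem~\ref{AK}. We take $j$ large and drop it from the notation. The letters $C$ and $c$ denote positive constants independent of $j$, and $X\asymp Y$ means $cY\le X\le CY$.

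\subsection{Estimates on the end}

We first show that the conical behavior sets in at a level of $f$ that does not depend on $j$.

\begin{lem}\label{end}
There is $t_*>0$ with $f(t_*)=100$ for which the following hold, where $U:=\sup_{t\ge t_*}|u|$.
\begin{enumerate}
\item[$(1)$] On $[t_*,\infty)$ we have $f'>0$, $w^2\asymp f$, $R\le2$ and $|\Rm|\le C$. The function $\ell:=L/f'$ satisfies $|2\ell-f^{-1}|\le3f^{-2}$ there; in particular $L>0$.
\item[$(2)$] $u'^2\le9U^2f^{-3}$ on $[t_*,\infty)$. Moreover $U\le2|u(t_*)|$, and $U\to0$ as $j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{growth}), $f/t^2\to1/4$ as $t\to\infty$. So $a^2/f\to4\alpha^2$ and $b^2/f\to4\beta^2$, and both limits are close to $4/3$. Let $t_*$ be the least number such that
\[
f\ge100,\quad a^2\ge f,\quad b^2\ge f\qquad\hbox{on }[t_*,\infty).
\]
It is positive because $a(0)=0$. We work on $[t_*,\infty)$, where
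\[
w^{-2}\cosh2u=\tfrac12(a^{-2}+b^{-2})\le1/f,\qquad w^{-2}|\sinh2u|\le2U/f .
\]

The weight $m$ has Gaussian decay, so by (\ref{Lu}) the functions $mL$ and $mu'$ have limits as $t\to\infty$. These limits vanish, since otherwise $|\log w|$ or $|u|$ would grow faster than any power of $t$. Also $mf'\to0$. Therefore
\begin{gather*}
mf'=\int_t^\infty(f-\tfrac52)m,\qquad mL=\int_t^\infty(\tfrac12-w^{-2}\cosh2u)m,\\
mu'=\int_t^\infty m\,w^{-2}\sinh2u .
\end{gather*}
In particular $f'>0$. Put $I(t):=\int_t^\infty m$. By Fubini's theorem,
\[
mf'=(f-\tfrac52)I+\int_t^\infty f'I\ge(f-\tfrac52)I .
\]
Hence $f'I\le mf'^2/(f-\frac52)\le2m$, so the last integral is at most $2I$. We obtain
\[
(f-\tfrac52)I\le mf'\le fI,\qquad \Bigl(\frac12-\frac1f\Bigr)I\le mL\le\frac I2,\qquad m|u'|\le\frac{2U}fI .
\]

Take $x=f$ as the independent variable. Then $\ell=(\log w)_x$, and the three estimates give
\begin{equation}\label{xest}
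|2\ell-x^{-1}|\le3x^{-2},\qquad |u_x|\le3Ux^{-2}.
\end{equation}
So the oscillation of $u$ on $[t_*,\infty)$ is at most $3U/100$. Hence $U\le2|u(t_*)|$, and also $U\le2\lim_{t\to\infty}|u|=|\log(\alpha/\beta)|$. Since $u'^2\le xu_x^2$, this proves~(2).

Integrating the first inequality of (\ref{xest}) from infinity gives
\[
|\log(w^2/f)-\log(4\alpha\beta)|\le3/100 .
\]
Thus $w^2\asymp f$. For large $j$, both $a^2=e^{2u}w^2$ and $b^2=e^{-2u}w^2$ are strictly greater than $f$ on $[t_*,\infty)$. The minimality of $t_*$ now forces $f(t_*)=100$.

By (\ref{lam}), $R_x=2\lambda_0\ge2(R-2)$. If $R>2$ somewhere, then $R$ grows exponentially in $x$, which contradicts $R\le x$. So $R\le2$. Finally, $f'L=\ell f'^2$, $f'u'$, $L$ and $u'$ are bounded by (\ref{xest}). Hence $|\Ric|\le C$ by (\ref{lam}), and $|\Rm|\le C$ by (\ref{Rm}).
\end{proof}

The barriers in the next proof are of the kind used by Chow, Lu and Yang \cite{CLY}.

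\begin{lem}\label{endR}
We have $fR\le C\bigl(R(t_*)+U^2\bigr)$ on $[t_*,\infty)$. Moreover $R(t_*)\to0$ and $\lambda_0(t_*)\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
We keep the variable $x\ge100$. Since $R_x=2\lambda_0$, equation (\ref{bianchi}) becomes
\[
PR=-8u'^2,\qquad\hbox{where}\quad Ph:=h_{xx}-(1-5\ell)h_x-2\ell h .
\]
Thus $-72U^2x^{-3}\le PR\le0$. Write $2\ell=x^{-1}+\theta x^{-2}$ with $|\theta|\le3$. Then
\[
x^3P(x^{-1})=-\frac12-\theta-\frac{5\theta}{2x}\in[-4,4],\qquad
x^3P(x^{-2})=1+\frac{1-\theta}x-\frac{5\theta}{x^2}\ge\frac9{10}.
\]
So the positive functions $h_\pm:=x^{-1}\pm6x^{-2}$ satisfy $\pm Ph_\pm\ge x^{-3}$.

If $v$ is bounded, $Pv\ge0$ and $v(100)\le0$, then $v\le0$. Indeed $Px<0$ and $\ell>0$, so $v-\varepsilon x$ has no positive maximum for any $\varepsilon>0$. Applying this twice, we find
\begin{equation}\label{barrier}
\frac{R(t_*)}{h_+(100)}\,h_+\le R\le\Bigl(\frac{R(t_*)}{h_-(100)}+72U^2\Bigr)h_- .
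\end{equation}
The upper bound is the first assertion.

Now fix $j$ and let $x\to\infty$. We have $xL^2=x\ell^2(x-R)\to\frac14$ and $xu'^2\to0$. By (\ref{gauss}),
\[
x(R-R_x)\to\gamma:=\frac1{2\alpha^2}+\frac1{2\beta^2}-3 .
\]
As $R$ is bounded, $R(x)=\int_x^\infty e^{x-y}(R-R_y)\,dy$, and so $xR\to\gamma$. The lower bound in (\ref{barrier}) gives $R(t_*)\le h_+(100)\gamma$, which tends to $0$ as $j\to\infty$.

By the upper bound, $R\to0$ uniformly on $\{x\ge100\}$ as $j\to\infty$. The mean value theorem gives points of $[100,101]$ at which $R_x\to0$. Regarding $PR=-8u'^2$ as a first order linear equation for $R_x$, we conclude that $2\lambda_0(t_*)=R_x(100)\to0$.
\end{proof}

\subsection{Convergence to the cone}

The following is what one expects from the gluing picture in \cite{AK}. We deduce it from the statement of Theorem~\ref{AK}.

\begin{lem}\label{conv}
As $j\to\infty$, we have $t_*\to20$, and $(a,b,f)$ converges to the cone $(\ref{cone})$ in $C^\infty_{\rm loc}(0,\infty)$. Moreover $\sqrt f\to t/2$ uniformly on $[0,1]$, and $f\asymp t^2$ on $[1,\infty)$.
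\end{lem}

\begin{proof}
At $t_*$ we know that $u,u',R,\lambda_0\to0$. Hence $f'=\sqrt{100-R}\to10$ there. Then $L\to1/20$ by (\ref{lam}), and $w^2\to400/3$ by (\ref{gauss}). These are the Cauchy data of the cone at $t=20$. Put $d:=t_*-20$. By continuous dependence for (\ref{sys}), the translates $(a,b,f)(\cdot+d)$ converge to the cone in $C^\infty_{\rm loc}(0,\infty)$. In particular, for each $\delta>0$ and large $j$, the solution continues backward from $t_*$ to $\delta+d$ with $a>0$. Since $a(0)=0$, this gives $\delta+d>0$.

Fix $\delta\in(0,\frac12]$ and put $t_1:=\delta+d$. For large $j$ we have $\xi(t_1)\ge3/\delta$ and $\sqrt{f(t_1)}\le\delta$. On the interval $J:=(0,t_1]\cap[t_1-3\delta,t_1]$ we have $\xi\ge3/\delta$ by (\ref{ricc}), and $|f'|\le\sqrt f\le5\delta/2\le\xi/4$. Hence $4L=\xi+f'\ge3\xi/4$, and (\ref{ricc}) gives $(1/\xi)'\ge1/8$ on $J$. Since $0<1/\xi\le\delta/3$, the length of $J$ is less than $3\delta$. Therefore $t_1<3\delta$, and so $-\delta<d<2\delta$.

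Thus $d\to0$, which proves the first sentence of the lemma. The uniform convergence holds because $\sqrt f$ is $\frac12$-Lipschitz. The last claim follows since $(\sqrt f)'=\frac12\sqrt{1-R/f}\in[\frac13,\frac12]$ on $[t_*,\infty)$.
\end{proof}

\subsection{Estimates near the core}

\begin{lem}\label{core}
We have $\rho\to0$ as $j\to\infty$, and the following hold.
\begin{enumerate}
\item[$(1)$] $L>0$ and $0<f'\le Ct$ on $(0,\infty)$.
\item[$(2)$] On $(0,1]$ we have $|u'|\le L\le2/t$, $a^2\le2t^2$ and $\rho^2\le b^2\le\rho^2+2t^2$. Also $a(\rho)^2\ge\rho^2/6$.
\item[$(3)$] $|\Ric|\le C$ and $|\Rm|\le C\rho^{-2}$ on the whole manifold.
\end{enumerate}
\end{lem}

\begin{proof}
On $[1,\infty)$, statement (1) and the bound $|\Rm|\le C$ follow from Lemmas~\ref{end} and~\ref{conv}. So let $0<t\le1$. Lemma~\ref{conv} and (\ref{ricc}) give $f\le1/3$, $|f'|\le1$ and $\xi\ge\xi(1)\ge3$. Hence $m$ is increasing and $L>0$. Integrating $(w^4f')'=w^4(\frac52-R)$ from $0$ gives $0<f'\le5t/2$. This proves (1).

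Since $4L\ge\xi>0$, (\ref{ricc}) gives $(1/\xi)'\ge1/4$. So $\xi\le4/t$, and $L\le2/t$.

By (\ref{sys}),
\[
mL_1=\int_0^t(a^{-2}-\tfrac12)m,\qquad mL_2=\int_0^t(b^{-2}-\tfrac12)m .
\]
As $m$ is increasing, $L_1,L_2\ge-t/2$. Hence $a\le e^{1/4}a(1)<1$ and $b\le e^{1/4}b(1)<1$. It follows that
\begin{align*}
\frac12\int_0^tb^2e^{-f}&\le aa'\,b^2e^{-f}\le\int_0^tb^2e^{-f},\\
\frac12\int_0^ta^2e^{-f}&\le bb'\,a^2e^{-f}\le\int_0^ta^2e^{-f}.
\end{align*}
So $L_1,L_2>0$, that is, $|u'|<L$. In particular $\rho\le b(\delta)$ for each $\delta\in(0,1]$, and Lemma~\ref{conv} gives $\rho\to0$. Since $a$, $b$ and $f$ are increasing and $1\le e^f\le2$, the displayed inequalities yield
\[
\frac{\rho^2t}{2b^2}\le aa'\le2t,\qquad 0<bb'\le2t .
\]
Integration gives the remaining bounds in (2). For the last one, use $b^2\le3\rho^2$ on $[0,\rho]$.

Finally, $0<f'L_i\le2f'L\le10$, so $|\Ric|\le C$ by (\ref{lam}). Also $L_2^2+L_1L_2=2LL_2\le8b^{-2}$, so $|\Rm|\le C\rho^{-2}$ by (\ref{Rm}).
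\end{proof}

\section{Proof of the main theorem}

By (\ref{bianchi}), the scalar curvature is driven by $u'^2$. We therefore need to know how fast $u$ decays away from the core. Near the cone, $u$ behaves like a damped oscillator. This oscillation is familiar from \cite{B,DHW,AK}. The point of the next lemma is that the estimate is uniform over all scales $t\ge\rho$.

\begin{lem}\label{decay}
On $[\rho,\infty)$ we have $w\asymp t$ and $u'^2\le C\rho^3t^{-5}$. Moreover $U^2\le C\rho^3$.
\end{lem}

\begin{proof}
Put $\sigma:=\int_\rho^t w^{-1}$, and let a dot denote $d/d\sigma=w\,d/dt$. The second equation in (\ref{Lu}) becomes
\[
\ddot u+k\dot u+\sinh2u=0,\qquad k:=3w'-wf' .
\]
The energy $E:=\dot u^2+\cosh2u-1$ satisfies $\dot E=-2k\dot u^2$. By Lemma~\ref{core}(2), we have $w\asymp\rho$ and $E\le C$ at $t=\rho$, and $w\le2t$ on $[\rho,1]$. Equation (\ref{gauss}) reads $3w'^2=1+E-\frac14w^2(R-2\lambda_0)$. Since $w'>0$, $|\Ric|\le C$ and $f'\le Ct$, we get
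\begin{equation}\label{k}
w'=\sqrt{(1+E)/3}+O(t^2),\qquad k=\sqrt{3(1+E)}+O(t^2)
\end{equation}
on $[\rho,1]$, uniformly in $j$.

Fix $t_0\in(0,1]$, independent of $j$, so small that $k\ge1$ and $w'\ge\frac12$ on $[\rho,t_0]$. On this interval $E$ is non-increasing. Hence $E$, $k$ and $w'$ are bounded, $w\asymp t$, and $E\asymp u^2+\dot u^2$.

For a small fixed $\eta>0$ we have $E+\eta u\dot u\asymp E$ and
\[
\frac d{d\sigma}(E+\eta u\dot u)=-(2k-\eta)\dot u^2-\eta ku\dot u-\eta u\sinh2u\le-\dot u^2-\eta u^2 .
\]
So $E\le Ce^{-c\sigma}$. As $d\sigma\le C\,dt/t$, the integral of $E+t^2$ with respect to $\sigma$ over $\{\rho\le t\le t_0\}$ is at most $C$.

To find the exact rate, consider the positive definite quadratic form $G:=\dot u^2+\sqrt3\,u\dot u+2u^2$. By (\ref{k}),
\begin{align*}
\dot G&=-\sqrt3\,G+(2\dot u+\sqrt3\,u)\bigl((\sqrt3-k)\dot u+2u-\sinh2u\bigr)\\
&\le\bigl(-\sqrt3+C(E+t^2)\bigr)G,\\
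\frac d{d\sigma}\log w^3&=3w'\le\sqrt3+C(E+t^2).
\end{align*}
Gronwall's inequality gives $w^3G\le C\rho^3$. That is,
\[
u^2+t^2u'^2\le C(\rho/t)^3\qquad\hbox{on }[\rho,t_0].
\]

On $[t_0,t_*]$ the function $u$ solves the linear equation $u''+\xi u'+qu=0$ with $q=\sinh(2u)/(uw^2)$. Its coefficients are bounded by Lemma~\ref{conv}. So $u^2+u'^2\le C\rho^3$ there. Lemma~\ref{end}(2) then gives $U^2\le C\rho^3$, and $u'^2\le C\rho^3t^{-6}$ on $[t_*,\infty)$. The relation $w\asymp t$ on $[t_0,\infty)$ follows from Lemmas~\ref{end} and~\ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $n=5$ and take the solitons of Theorem~\ref{AK} with $j$ large. They are not flat, because $\R^3\times S^2$ is simply connected and not contractible. Lemma~\ref{core} gives $\rho\to0$ and the bounds for $\Ric$ and $\Rm$.

To estimate $R$, put
\[
Q(t):=4\int_0^twm\,f'u'^2 .
\]
On $(0,\rho]$ we have $f'u'^2\le f'L^2\le CL$, so $Q(\rho)\le C\int_0^\rho w^4w'\le C\rho^5$. For $t\ge\rho$, Lemma~\ref{decay} bounds the integrand by $C\rho^3te^{-f}$. Since $f\asymp t^2$ on $[1,\infty)$, we get
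\begin{equation}\label{Q}
Q(t)\le C\rho^3\min\{t^2,1\}\qquad\hbox{for }\rho\le t\le\infty .
\end{equation}
Integrating (\ref{bianchi}) from $0$ gives
\begin{equation}\label{flux}
wm\lambda_0=\int_0^twm\,LR-Q(t).
\end{equation}
The integrand here is non-negative. We use this identity twice.

First, it shows that $\lambda_0\ge-Q/(wm)\ge-C\rho^3t^{-3}$ on $[\rho,22]$. Hence $R'=2f'\lambda_0\ge-C\rho^3t^{-2}$ there. On $[0,\rho]$ we have $|R'|\le Ct$. Therefore
\begin{equation}\label{mono}
R(t_1)\le R(t_2)+C\rho^2\qquad\hbox{whenever }0\le t_1\le t_2\le22 .
\end{equation}

Second, let $t\to\infty$ in (\ref{flux}). The left side tends to $0$, so (\ref{Q}) gives
\[
\int_0^\infty wm\,LR=Q(\infty)\le C\rho^3 .
\]
By Lemma~\ref{conv}, $wmL\ge c$ on $[21,22]$. So $R(t_2)\le C\rho^3$ for some $t_2\in[21,22]$.

Now (\ref{mono}) gives $R\le C\rho^2$ on $[0,t_*]$, where $f\le100$. On $[t_*,\infty)$, Lemmas~\ref{endR} and~\ref{decay} give $fR\le C\rho^2$. Thus $(1+f)R\le C\rho^2$ everywhere.

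We have $m\le C(1+t)^4e^{-ct^2}$ on $[0,\infty)$. By Lemma~\ref{conv} and dominated convergence,
\[
\Theta=\frac{(4\pi)^2}{(4\pi)^{5/2}}\int_0^\infty m\,dt\longrightarrow\frac1{2\sqrt\pi}\int_0^\infty\frac{t^4}9e^{-t^2/4}\,dt=\frac23 .
\]
This proves the theorem for $n=5$. For $n>5$, take the product with the Gaussian soliton $\R^{n-5}$. This changes neither the density nor the bounds for $R$, $|\Ric|$ and $|\Rm|$.
\end{proof}

\section{A gap theorem under a local curvature bound}

From now on $(M^n,g,f)$ is any shrinker with $n\ge3$, and $p$ is a minimum point of $f$. All constants depend only on $n$. We write $\omega_n$ for the volume of the Euclidean unit ball.

\subsection{A criterion on one small ball}

The next statement needs no curvature bound. Its proof is a variant of the integration by parts of Cao and Zhou \cite{CZ}. A volume criterion on large balls is given in \cite{WW}.

\begin{prop}\label{volgap}
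There is $\delta_n>0$ with the following property. If
\[
R(p)\le\delta_nr^2\qquad\hbox{and}\qquad\vol B(p,r)\ge(1-\delta_n)\omega_nr^n
\]
for some $r\in(0,\delta_n]$, then the shrinker is Gaussian.
\end{prop}

\begin{proof}
The function $\psi(x):=\int_1^\infty z^{n/2-1}e^{-xz}\,dz$ satisfies
\[
\psi+\psi'\le0,\qquad \tfrac n2\psi+x\psi'=-e^{-x}.
\]
Take $s\in(0,n/2)$ such that $\{f=s\}$ has measure zero. Define $\varphi(x):=\psi(x)$ for $x\ge s$ and $\varphi(x):=\psi(s)e^{s-x}$ for $x\le s$. Then $\varphi$ is Lipschitz on $[0,\infty)$, decays exponentially together with its derivative, and satisfies $\varphi+\varphi'\le0$. By (\ref{growth}) and the volume growth bound, ${\rm div}(\varphi(f)\nabla f)$ has integral zero. With (\ref{sol}) and (\ref{id1}) this says
\[
\int_M\bigl(\tfrac n2\varphi(f)+f\varphi'(f)\bigr)=\int_MR\,\bigl(\varphi(f)+\varphi'(f)\bigr)\le0 .
\]
Hence $(\frac n2-s)\psi(s)\vol\{f<s\}\le\int_Me^{-f}$. Equivalently,
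\begin{equation}\label{dens}
\Theta\ge\kappa(s)\frac{\vol\{f<s\}}{\omega_n(4s)^{n/2}},\qquad
\kappa(s):=\frac{\frac n2-s}{\Gamma(\frac n2+1)}\int_s^\infty y^{n/2-1}e^{-y}\,dy .
\end{equation}
By continuity from the left, (\ref{dens}) holds for all $s\in(0,n/2)$. Note that $\kappa(s)\to1$ as $s\to0$.

Choose $s$ by $4s=(r+2\sqrt{R(p)})^2$. Then $B(p,r)\subset\{f<s\}$ by (\ref{growth}), so
\[
\Theta\ge\kappa(s)(1-\delta_n)(1+2\sqrt{\delta_n})^{-n}.
\]
If $\delta_n$ is small, then so is $s$, and Theorem~\ref{yokota} applies.
\end{proof}

\subsection{A local bound for the Ricci curvature}

B.~Wang \cite{W} showed for the Ricci flow that, under a curvature bound, $|\Ric|^2$ is controlled by the supremum of $|R|$. We use the same idea. The weak Harnack inequality lets us replace the supremum by the value at $p$.

\begin{lem}\label{ricloc}
If $r\le1$ and the sectional curvature is at most $r^{-2}$ on $B(p,r)$, then $|\Ric|^2\le Cr^{-2}R(p)$ on $B(p,r/8)$.
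\end{lem}

\begin{proof}
Since $R\ge0$, the upper bound for the sectional curvature implies $|\Rm|\le Cr^{-2}$ on $B(p,r)$. Write $B_s:=\{|y|<s\}\subset T_pM$. The map $y\mapsto\exp_p(ry)$ is a local diffeomorphism on $B_1$. Let $\hat g$ be the pull-back of $r^{-2}g$. We also pull back the functions $f$, $R$ and $|\Ric|$, which are still computed with $g$.

By Rauch's theorem, $\hat g$ is uniformly equivalent to the Euclidean metric on $B_1$. By (\ref{growth}), $f$ and $|df|_{\hat g}$ are bounded. So the drift Laplacian $\hat\Delta_f$ of $\hat g$, multiplied by $e^{-f}\sqrt{\det\hat g}$, is a uniformly elliptic operator in divergence form. By (\ref{id2}) and Kato's inequality,
\begin{equation}\label{ell}
\hat\Delta_fR\le R-2r^2|\Ric|^2,\qquad \hat\Delta_f|\Ric|\ge-C|\Ric|,
\end{equation}
the latter in the weak sense. The weak Harnack inequality \cite[Theorem~8.18]{GT} gives
\[
\int_{B_{1/2}}R\le C\inf_{B_{1/4}}R\le CR(p).
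\]
Take a radial cut-off function $\chi$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Hessian comparison gives $|\hat\Delta_f\chi|\le C$. Testing the first inequality in (\ref{ell}) with $\chi$, we get
\[
r^2\int_{B_{1/4}}|\Ric|^2\le C\int_{B_{1/2}}R\le CR(p).
\]
The mean value inequality \cite[Theorem~8.17]{GT}, applied to the second inequality in (\ref{ell}), gives $\sup_{B_{1/8}}|\Ric|^2\le C\int_{B_{1/4}}|\Ric|^2$. The lemma follows.
\end{proof}

\subsection{The lower bounds}

As in \cite{SZ}, we reach Theorem~\ref{yokota} through G\"unther's volume comparison. Here the injectivity radius bound comes from the convexity of $f$, so no density bound is needed.

\begin{proof}[Proof of Theorem~$\ref{gap}$]
(1) Suppose that $R(p)\le\varepsilon r^2$. If $\varepsilon$ is small, Lemma~\ref{ricloc} gives $\Hess f\ge g/4$ on $B(p,r/8)$. Since $\nabla f(p)=0$, the function $f$ strictly increases along every geodesic from $p$ as long as it stays in this ball. So there is no geodesic loop at $p$ shorter than $r/4$. There are no conjugate points along geodesics from $p$ of length less than $r$. By Klingenberg's lemma, the injectivity radius at $p$ is at least $r/8$. G\"unther's inequality now gives
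\[
\vol B(p,\eta r)\ge\Bigl(\frac{\sin\eta}\eta\Bigr)^{n-1}\omega_n(\eta r)^n\qquad\hbox{for }0<\eta\le1/8 .
\]
Fix $\eta\le\min\{1/8,\delta_n\}$ with $(\sin\eta/\eta)^{n-1}\ge1-\delta_n$. If also $\varepsilon\le\delta_n\eta^2$, then Proposition~\ref{volgap}, applied with radius $\eta r$, shows that the shrinker is Gaussian. This proves (1).

(2) By (1) and Lemma~\ref{ricloc}, $|\Hess f|\le Cr^{-1}\sqrt{R(p)}$ on $B(p,r/8)$. So there is a constant $\tau\in(0,1/8)$ such that $|\nabla f|^2\le R(p)/2$ on the closed ball $\bar B(p,\tau r)$. On this ball,
\[
R=f-|\nabla f|^2\ge R(p)/2\ge cr^2 .
\]

By (\ref{growth}) there is $D=D(n)\ge1$ with $\{f\le2n\}\subset B(p,D)$, and there is $\Lambda=\Lambda(n)$ with $|\nabla f|\le\Lambda$ on $B(p,2D)$. Let $d:=d(p,\cdot)$. Since $\Ric+\Hess f\ge0$, the comparison theorem of Wei and Wylie \cite[Theorem~1.1]{WeW} gives $\Delta_fd\le(n-1)/d+\Lambda$ on $B(p,2D)\setminus\{p\}$, in the barrier sense. Put
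\[
h(s):=\int_s^{2D}y^{1-n}e^{-(\Lambda+1)y}\,dy .
\]
Then $\Delta_f(h(d))\ge|h'(d)|\ge h(d)$, whereas $\Delta_fR\le R$. The maximum principle on $\{\tau r\le d\le2D\}$ gives $R\ge cr^2h(d)/h(\tau r)$. Since $h(\tau r)\le Cr^{2-n}$, we obtain $R\ge cr^n$ on $B(p,D)$.

On $\{f\ge2n\}$ we use the barrier $v:=f^{-1}+nf^{-2}$ of \cite{CLY}. By (\ref{id1}),
\[
\Delta_fv-v\ge\tfrac n2f^{-2}-n^2f^{-3}\ge0 .
\]
We have $R\ge cr^nv$ on $\{f=2n\}$. Also $R\ge0$, and $v\to0$ at infinity. By the maximum principle, $R\ge cr^nv$ on $\{f\ge2n\}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{order}$]
The lower bound is Theorem~\ref{gap}(1) with $r=A^{-1/2}$. The shrinkers of Theorem~\ref{main} have sectional curvature at most $A_j:=C\rho_j^{-2}\to\infty$ and satisfy $\sup R\le C^2/A_j$. This gives the upper bound.
\end{proof}

\section{Concluding remarks}

\begin{rem}
Enders, M\"uller and Topping \cite{EMT} showed that the scalar curvature blows up at the Type~I rate at every singular point of a Type~I Ricci flow. The shrinkers of Theorem~\ref{main} generate complete Type~I flows $g_j(s)$, $s<0$, which become singular at $s=0$ and satisfy $|s|\,R\le C\rho_j^2$ and $|s|\,|\Ric|\le C$. So for complete flows of dimension $n\ge5$, the constant in that rate cannot be bounded below in terms of the dimension and the entropy.
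\end{rem}

\begin{rem}
By Lemmas~\ref{conv} and~\ref{core}, the five-dimensional examples converge to the Ricci-flat cone over $S^2\times S^2$ in the pointed Gromov--Hausdorff sense. J.~Zhang \cite{JZ} derives the K\"ahler gap from the fact that non-Gaussian K\"ahler shrinkers have no Ricci-flat limit. Theorem~\ref{main} shows that, for $n\ge5$, neither the K\"ahler assumption in his gap theorem nor the compactness assumption in \cite[Theorem~1.3]{LLW} can be dropped.
\end{rem}

\begin{rem}
Two points are not settled here. First, the examples need two spheres of dimension at least two, so they say nothing about $n=4$. In that dimension we prove only the lower bounds of Theorem~\ref{gap}. Second, while the exponent $2$ in Theorem~\ref{gap}(1) is optimal for $n\ge5$, we do not know the best exponent in Theorem~\ref{gap}(2).
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} S.~B. Angenent and D. Knopf, {\it Ricci solitons, conical singularities, and nonuniqueness}, Geom. Funct. Anal. {\bf 32} (2022), 411--489; arXiv:1909.08087.

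\bibitem{B} C. B\"ohm, {\it Non-compact cohomogeneity one Einstein manifolds}, Bull. Soc. Math. France {\bf 127} (1999), 135--177.

\bibitem{CZ} H.-D. Cao and D. Zhou, {\it On complete gradient shrinking Ricci solitons}, J. Differential Geom. {\bf 85} (2010), 175--185.

\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, {\it A local gap theorem for Ricci shrinkers}, arXiv preprint (2022).

\bibitem{ChZ} P.-Y. Chan and Y. Zhang, {\it Rigidity and gap theorems for Ricci shrinkers}, arXiv:2605.08884.

\bibitem{Chen} B.-L. Chen, {\it Strong uniqueness of the Ricci flow}, J. Differential Geom. {\bf 82} (2009), 363--382.

\bibitem{CLY} B. Chow, P. Lu and B. Yang, {\it Lower bounds for the scalar curvatures of noncompact gradient Ricci solitons}, C. R. Math. Acad. Sci. Paris {\bf 349} (2011), 1265--1267.

\bibitem{DHW} A.~S. Dancer, S.~J. Hall and M.~Y. Wang, {\it Cohomogeneity one shrinking Ricci solitons: an analytic and numerical study}, Asian J. Math. {\bf 17} (2013), 33--62.

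\bibitem{EMT} J. Enders, R. M\"uller and P.~M. Topping, {\it On Type-I singularities in Ricci flow}, Comm. Anal. Geom. {\bf 19} (2011), 905--922.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HM} R. Haslhofer and R. M\"uller, {\it A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. {\bf 21} (2011), 1091--1116.

\bibitem{LLW} H. Li, Y. Li and B. Wang, {\it On the structure of Ricci shrinkers}, J. Funct. Anal. {\bf 280} (2021), 108955.

\bibitem{LW} Y. Li and B. Wang, {\it The rigidity of Ricci shrinkers of dimension four}, Trans. Amer. Math. Soc. {\bf 371} (2019), 6949--6972; arXiv:1701.01989.

\bibitem{MW} O. Munteanu and M.-T. Wang, {\it The curvature of gradient Ricci solitons}, Math. Res. Lett. {\bf 18} (2011), 1051--1069.

\bibitem{PRS} S. Pigola, M. Rimoldi and A.~G. Setti, {\it Remarks on non-compact gradient Ricci solitons}, Math. Z. {\bf 268} (2011), 777--790.

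\bibitem{W} B. Wang, {\it On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012), 3192--3223.

\bibitem{WW} J. Wang and Y. Wang, {\it Rigidity and $\varepsilon$-regularity theorems of Ricci shrinkers}, arXiv:2308.06560.

\bibitem{WeW} G. Wei and W. Wylie, {\it Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. {\bf 83} (2009), 377--405.

\bibitem{Y1} T. Yokota, {\it Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. {\bf 17} (2009), 227--263.

\bibitem{Y2} T. Yokota, {\it Addendum to `Perelman's reduced volume and a gap theorem for the Ricci flow'}, Comm. Anal. Geom. {\bf 20} (2012), 949--955.

\bibitem{JZ} J. Zhang, {\it Some uniform estimates for K\"ahler--Ricci shrinkers}, arXiv:2608.30779.

\bibitem{SZ} S. Zhang, {\it A gap theorem on complete shrinking gradient Ricci solitons}, Proc. Amer. Math. Soc. {\bf 146} (2018), 359--368; arXiv:1906.00444.

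\end{thebibliography}

\end{document}
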